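\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{NORMALIZERS OF IRREDUCIBLE SUBFACTORS: SHORT PROOFS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N\subseteq M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of arbitrary index. Smith, White and Wiggins proved that a non-zero projection in $N'\cap\langle M,e_N\rangle$ has trace at least one, with equality exactly when it is $u^*e_Nu$ for a unitary $u\in M$ satisfying $uNu^*\subseteq N$. We obtain this from a single norm computation, without averaging, intertwining homomorphisms or unbounded operators. Their factorization of the normalizers of a tensor product then follows in a few lines, by making the basic construction in one tensor factor at a time. We also give short proofs of their theorems on fixed point algebras, group factors and finite trace bimodules.
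\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the following question: how much machinery is needed to find the unitaries that conjugate an irreducible subfactor $N$ of a $\mathrm{II}_1$ factor $M$ into itself? Smith, White and Wiggins, \cite[Theorem 3.4]{SWW}, showed that these one-sided normalizers correspond to the projections of trace one in $N'\cap\langle M,e_N\rangle$, and that this algebra has no non-zero projections of smaller trace. They went on to treat tensor products, fixed point algebras, group factors and bimodules, \cite[Theorems 4.2, 5.4, 6.2 and 7.1]{SWW}. We reprove the correspondence as Theorem \ref{thm3.2}, and the four subsequent results as Theorems \ref{thm4.2}, \ref{thm5.1}, \ref{thm6.2} and \ref{thm7.1}. All five are obtained at full strength. We use only textbook facts, and no result of \cite{SWW} is assumed.

The study of normalizers goes back to Dixmier's work on masas, \cite{Dixmier}. For subfactors of finite index, the connection with projections in the basic construction is due to Pimsner and Popa, \cite[Section 1]{PP}. The proof for arbitrary index in \cite{SWW} has three stages. An averaging argument shows that the projections $u^*e_Nu$ are central in $N'\cap\langle M,e_N\rangle$. Next, a projection $f$ of trace at most one is converted into a homomorphism of $N$, and Popa's intertwining technique, \cite{Popa}, supplies a unitary $u$ implementing it. Centrality is then used to identify $f$ with $u^*e_Nu$. An extension beyond the irreducible case appears in \cite[Theorem 4.1]{FSWW}.

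Quicker routes can be extracted from the push down lemma of Izumi, Longo and Popa, \cite[Proposition 2.2]{ILP}, and from Popa, Shlyakhtenko and Vaes, \cite[Lemma 2.5]{PSV}. The latter is the closest argument to ours that we know. It is stated for bimodules of finite index, but adapts to the present setting. It builds a homomorphism of $N$ and a row of $L^2$-vectors intertwining it, and proves that this row is bounded because its product with its adjoint is an $N$-central element of $L^1(M)$. We use irreducibility to the same effect, through the identity
\begin{equation}\label{eq1.1}
\Tr(xf)=\Tr(f)\tau(x),\qquad x\in M.
\end{equation}
This identity is familiar: it says that the pull down map of \cite{PP} sends $f$ to a scalar. Our observation is that \eqref{eq1.1} has a direct proof of a few lines, and that it already suffices. It turns a partial isometry comparing $f$ with $e_N$ into an isometry in $M'$, and this is right multiplication by the adjoint of the required unitary. There is no homomorphism or intertwining relation to construct, and no boundedness or centrality to prove.

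For tensor products, the proof in \cite{SWW} needs minimality and centrality of $u^*e_Nu$, Tomita's commutation theorem, and a decomposition of the centers of two relative commutants. Fang, Smith and White, \cite[Section 5]{FSW}, gave a second proof for two-sided normalizers, which also covers many infinite factors. They split the automorphism that $u$ induces on $N_1'\vt N_2'$ and then study how its two factors are implemented. We use the commutation idea behind their splitting, but apply it only to the single projection $e_{N_1}\otimes 1$. Its conjugate by $u$ has the form $f\otimes 1$, where $f$ visibly has trace one. This deals with one-sided normalizers as well.

The paper is arranged as follows. Section \ref{sec2} lists the standard facts that we need, and Section \ref{sec3} proves the main theorem. Tensor products are treated in Section \ref{sec4}, and fixed point algebras in Section \ref{sec5}, where no Galois theory is required. Sections \ref{sec6} and \ref{sec7} concern inclusions $L(H)\subseteq L(G)$. Both of the theorems there come from applying a finite trace projection to a basis vector of $\ell^2(G)$.

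\section{Notation and preliminaries}\label{sec2}

Let $N\subseteq M$ be $\mathrm{II}_1$ factors, with normalized trace $\tau$. The inclusion is \emph{irreducible} if $N'\cap M=\bb C1$. Writing $\cl U(M)$ for the unitary group, we set
\begin{align*}
\cl N(N)&=\{u\in\cl U(M)\colon\ uNu^*=N\},\\
\cl{ON}(N)&=\{u\in\cl U(M)\colon\ uNu^*\subseteq N\}.
\end{align*}
We let $M$ act on $L^2(M)$, with trace vector $\xi$ and conjugation $J(x\xi)=x^*\xi$. The projection onto $\overline{N\xi}$ is $e_N$, and $\langle M,e_N\rangle=(M\cup\{e_N\})''$. The following facts may be found in \cite{Jones,JS,SS}.
\begin{itemize}
\item[(i)] $M'=JMJ$ and $\langle M,e_N\rangle'=JNJ$.
\item[(ii)] An element of $M$ commutes with $e_N$ if and only if it lies in $N$.
\item[(iii)] The factor $\langle M,e_N\rangle$ has a faithful normal semifinite trace $\Tr$ with $\Tr(xe_Ny)=\tau(xy)$ for $x,y\in M$.
\item[(iv)] $e_N\langle M,e_N\rangle e_N=Ne_N$. In particular, $\Tr(a)=\langle a\xi,\xi\rangle$ for each $a$ in this corner.
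\end{itemize}
By (i), $ay\xi=Jy^*Ja\xi$ for $a\in\langle M,e_N\rangle$ and $y\in N$. This gives one more fact.
\begin{itemize}
\item[(v)] An operator $a\in\langle M,e_N\rangle e_N$ is determined by the vector $a\xi$.
\end{itemize}

We also use the Jordan decomposition, \cite[Section III.4]{Takesaki}: a hermitian normal functional is, in exactly one way, a difference of two positive normal functionals with orthogonal supports.

\section{Normalizers and the basic construction}\label{sec3}

In this section $N\subseteq M$ is an irreducible inclusion of $\mathrm{II}_1$ factors, whose index may be infinite.

\begin{lem}\label{lem3.1}
If $f\in N'\cap\langle M,e_N\rangle$ is a projection of finite trace, then $\Tr(xf)=\Tr(f)\tau(x)$ for all $x\in M$.
\end{lem}

\begin{proof}
The hermitian normal functional $\psi(x)=\Tr(xf)-\Tr(f)\tau(x)$ on $M$ is invariant under conjugation by $\cl U(N)$. By uniqueness, so are its positive and negative parts, whose supports therefore lie in $N'\cap M=\bb C1$. These supports are orthogonal, so one of them is $0$. Thus $\psi$ or $-\psi$ is positive, and $\psi(1)=0$ forces $\psi=0$.
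\end{proof}

We can now prove the main theorem, \cite[Theorem 3.4]{SWW}.

\begin{thm}\label{thm3.2}
Let $f\in N'\cap\langle M,e_N\rangle$ be a non-zero projection. Then $\Tr(f)\ge1$, and if $\Tr(f)=1$ then $f=u^*e_Nu$ for some $u\in\cl{ON}(N)$. Conversely, $u^*e_Nu$ is a projection of trace one in $N'\cap\langle M,e_N\rangle$ for each $u\in\cl{ON}(N)$.
\end{thm}

\begin{proof}
For $u\in\cl U(M)$, the projection $u^*e_Nu$ has trace one. It commutes with $N$ exactly when $e_N$ commutes with $uNu^*$, which by (ii) means that $u\in\cl{ON}(N)$. So it suffices to assume that $t=\Tr(f)\le1$ and to show that $f$ is conjugate to $e_N$ by a unitary of $M$.

By comparison of projections in the factor $\langle M,e_N\rangle$, there is a partial isometry $V=Ve_N$ in this algebra with $VV^*=f$. From (iv) and Lemma \ref{lem3.1},
\begin{equation}\label{eq3.1}
\|xV\xi\|_2^2=\Tr(V^*x^*xV)=\Tr(x^*xf)=t\,\|x\xi\|_2^2,\qquad x\in M.
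\end{equation}
Hence $x\xi\mapsto t^{-1/2}xV\xi$ extends to an isometry of $L^2(M)$ commuting with $M$. As $M'=JMJ$ is finite, this isometry is right multiplication by a unitary $v\in M$. Then $V\xi=t^{1/2}v\xi$, so $V=t^{1/2}ve_N$ by (v), and $f=VV^*=t\,ve_Nv^*$. Since $f$ is a non-zero projection, $t=1$, and we take $u=v^*$.
\end{proof}

\section{Tensor products}\label{sec4}

Let $N_i\subseteq M_i$, $i=1,2$, be irreducible inclusions of $\mathrm{II}_1$ factors, and write $\tau_i$, $e_i$ and $\Tr_i$ for the associated traces and Jones projections. Put $N=N_1\vt N_2$ and $M=M_1\vt M_2$. On $L^2(M)=L^2(M_1)\otimes L^2(M_2)$ we have $e_N=e_1\otimes e_2$.

\begin{thm}\label{thm4.1}
If $u\in\cl{ON}(N)$, then there are $w\in\cl U(N)$ and $u_i\in\cl{ON}(N_i)$, $i=1,2$, such that $u=w(u_1\otimes u_2)$.
\end{thm}

\begin{proof}
Since $e_1\otimes1$ commutes with $uNu^*\subseteq N$, the projection
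\[
F=u^*(e_1\otimes1)u\in\langle M_1,e_1\rangle\vt M_2
\]
commutes with $N$. For each normal functional $\omega$ on $\langle M_1,e_1\rangle$, the slice $(\omega\otimes\id)(F)$ then lies in $N_2'\cap M_2=\bb C1$. Slices separate points, so $F=f\otimes1$, where $f=(\id\otimes\tau_2)(F)$. Thus $f$ is a projection in $N_1'\cap\langle M_1,e_1\rangle$, and
\begin{equation}\label{eq4.1}
\Tr_1(f)=(\Tr_1\otimes\tau_2)(u^*(e_1\otimes1)u)=\Tr_1(e_1)=1.
\end{equation}
Theorem \ref{thm3.2}, and the same argument in the second variable, give $u_i\in\cl{ON}(N_i)$ with
\begin{equation}\label{eq4.2}
u^*(e_1\otimes1)u=u_1^*e_1u_1\otimes1,\qquad u^*(1\otimes e_2)u=1\otimes u_2^*e_2u_2.
\end{equation}
So $w=u(u_1\otimes u_2)^*$ commutes with $e_1\otimes1$ and $1\otimes e_2$, and hence with their product $e_N$. By (ii), $w\in N$.
\end{proof}

\begin{thm}\label{thm4.2}
If $u\in\cl N(N)$, then there are $w\in\cl U(N)$ and $u_i\in\cl N(N_i)$, $i=1,2$, such that $u=w(u_1\otimes u_2)$.
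\end{thm}

\begin{proof}
Factorize $u$ as in Theorem \ref{thm4.1}. Then $u_1\otimes u_2=w^*u$ normalizes $N$, so $u_1^*N_1u_1\otimes1\subseteq N$. Applying $\id\otimes\tau_2$ gives $u_1^*N_1u_1\subseteq N_1$. Hence $u_1\in\cl N(N_1)$, and likewise $u_2\in\cl N(N_2)$.
\end{proof}

The converses of both theorems are clear, and so
\[
\cl{ON}(N)''=\cl{ON}(N_1)''\vt\cl{ON}(N_2)'',\qquad \cl N(N)''=\cl N(N_1)''\vt\cl N(N_2)''.
\]

\section{Fixed point algebras}\label{sec5}

Let $\alpha$ be an outer action of a finite group $G$ on a $\mathrm{II}_1$ factor $M$. We need the classical fact that $N=M^G$ is an irreducible subfactor of index $\Tr(1)=|G|$, \cite{NT,Jones,JS}. For a homomorphism $\chi\colon G\to\bb T$, let
\[
M_\chi=\{x\in M\colon\ \alpha_g(x)=\chi(g)x\text{ for all }g\in G\}.
\]
It is well known that such spectral subspaces contain unitaries (compare \cite[Lemma 2.4]{HMS}). We derive this from Theorem \ref{thm3.2} in the course of the next proof, whose first paragraph follows \cite{SWW}.

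\begin{thm}\label{thm5.1}
With the above notation, $\cl N(M^G)''=M^{[G,G]}$, where $[G,G]$ is the commutator subgroup.
\end{thm}

\begin{proof}
Let $u\in\cl N(N)$. Then $\alpha_g(u)x\alpha_g(u)^*=uxu^*$ for $x\in N$, so $u^*\alpha_g(u)$ is a scalar $\chi(g)$. The map $\chi$ is a homomorphism into $\bb T$, and hence $u\in M_\chi\subseteq M^{[G,G]}$.

Conversely, the finite abelian group $G/[G,G]$ acts on $M^{[G,G]}$, so this algebra is spanned by the spaces $M_\chi$. Fix $\chi$ for which there is a non-zero $y\in M_\chi$. The unitaries $U_g\colon x\xi\mapsto\alpha_g(x)\xi$ commute with $N$ and $JNJ$, so the projection
\[
f=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\,U_g
\]
onto their $\chi$-eigenspace lies in $N'\cap\langle M,e_N\rangle$. Since $U_gy=\chi(g)yU_g$ and $e_N=|G|^{-1}\sum_gU_g$, we have $fy=ye_N$. By Lemma \ref{lem3.1},
\begin{equation}\label{eq5.1}
\Tr(f)\tau(yy^*)=\Tr(fyy^*)=\Tr(ye_Ny^*)=\tau(yy^*).
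\end{equation}
Thus $\Tr(f)=1$, and Theorem \ref{thm3.2} gives $v\in\cl U(M)$ with $f=ve_Nv^*$. Then $fv\xi=v\xi$, so $v\in M_\chi$. It follows that $G$ fixes every element of $vNv^*$, $v^*Nv$ and $v^*M_\chi$. Therefore $v\in\cl N(N)$ and $M_\chi\subseteq vN\subseteq\cl N(N)''$.
\end{proof}

\section{Group factors}\label{sec6}

In the last two sections, $H\subseteq G$ are countable discrete groups with $G\ne\{1\}$ and $L(H)'\cap L(G)=\bb C1$. We put $N=L(H)$ and $M=L(G)$, acting on $\ell^2(G)$. The regular representations are $\lambda_g\delta_y=\delta_{gy}$ and $\rho_g\delta_y=\delta_{yg^{-1}}$, so that $N'\cap\langle M,e_N\rangle$ is the commutant of $\{\lambda_h,\rho_h\colon h\in H\}$. For a coset $s=gH$, let $p_s=\lambda_ge_N\lambda_g^*$ be the projection onto $\ell^2(s)$. These projections have trace one and sum to $1$.

Each $y\ne1$ in $G$ has infinitely many $H$-conjugates, since otherwise their sum would be a non-scalar element of $N'\cap M$. If $K$ has finite index in $H$, then the $H$-conjugates of $y$ are covered by finitely many conjugates of the set $\{kyk^{-1}\colon k\in K\}$, so this set is infinite too.

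The next lemma combines the passage to the stabilizer of a coset, as in \cite{SWW}, with the conjugacy class argument of Murray and von Neumann, \cite{MvN}. The saving comes from applying both directly to the projection $f$. For related results without irreducibility, see \cite[Section 5]{FGS}.

\begin{lem}\label{lem6.1}
Let $f\in N'\cap\langle M,e_N\rangle$ be a projection of finite trace, and let $s\in G/H$. Then either $fp_s=0$ or $p_s\le f$.
\end{lem}

\begin{proof}
Write $s=gH$ and suppose that $fp_s\ne0$. The non-negative function $r\mapsto\Tr(fp_rf)$ on $G/H$ is $H$-invariant, has finite sum $\Tr(f)$, and is non-zero at $s$. So the $H$-orbit of $s$ is finite, and the stabilizer $K=H\cap gHg^{-1}$ has finite index in $H$.

For $k\in K$, the unitary $\lambda_k\rho_{g^{-1}kg}$ commutes with $f$ and sends $\delta_{yg}$ to $\delta_{kyk^{-1}g}$. It fixes $\delta_g$, and so it fixes $f\delta_g$. The square summable function $y\mapsto\langle f\delta_g,\delta_{yg}\rangle$ is therefore invariant under conjugation by $K$, and must vanish for $y\ne1$. Thus $f\delta_g=c\delta_g$ for a scalar $c$, and (v) gives $f\lambda_ge_N=c\lambda_ge_N$. Hence $fp_s=cp_s\neq 0$, and $c=1$ because $f$ is a projection.
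\end{proof}

\begin{thm}\label{thm6.2}
If $u\in\cl{ON}(L(H))$, then $u=w\lambda_g$ for some $w\in\cl U(L(H))$ and some $g\in G$ with $gHg^{-1}\subseteq H$. If $u\in\cl N(L(H))$, then moreover $gHg^{-1}=H$.
\end{thm}

\begin{proof}
By Lemma \ref{lem6.1}, the projection $u^*e_Nu$ dominates $p_{g^{-1}H}=\lambda_g^*e_N\lambda_g$ for some $g\in G$. Both have trace one, so they are equal. Then $w=u\lambda_g^*$ commutes with $e_N$, and so lies in $N$. Consequently $\lambda_g=w^*u$ conjugates $N$ into $N$, and onto $N$ if $u$ does. The result follows, since $\lambda_y\in N$ only for $y\in H$.
\end{proof}

\section{Bimodules}\label{sec7}

We keep the hypotheses and notation of Section \ref{sec6}. The closed $L(H)$-bimodules in $\ell^2(G)$ are the ranges of the projections in $N'\cap\langle M,e_N\rangle$, and Lemma \ref{lem6.1} describes all those of finite trace.

\begin{thm}\label{thm7.1}
Let $f\in L(H)'\cap\langle L(G),e_{L(H)}\rangle$ be a non-zero projection of finite trace. Then $n=\Tr(f)$ is an integer, and $f$ has range $\bigoplus_{i=1}^n\lambda_{g_i}\ell^2(H)$ for some $g_1,\ldots,g_n\in G$. This range is a finite direct sum of bimodules $\ell^2(HgH)$, where each of the double cosets is a finite union of left cosets.
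\end{thm}

\begin{proof}
Let $S=\{s\in G/H\colon p_s\le f\}$. By Lemma \ref{lem6.1},
\begin{equation}\label{eq7.1}
f=\sum_{s\in G/H}fp_s=\sum_{s\in S}p_s,
\end{equation}
so $\Tr(f)=|S|$, and we take the $g_i$ to be representatives of the cosets in $S$. Since $f$ commutes with $\lambda_h$ for $h\in H$, the finite set $S$ is $H$-invariant. The union of the cosets in each of its orbits is a double coset, which proves the last statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dixmier}
J.~Dixmier.
\newblock Sous-anneaux ab\'eliens maximaux dans les facteurs de type fini.
\newblock {\em Ann. of Math. (2)}, 59:279--286, 1954.

\bibitem{FGS}
J.~Fang, M.~Gao, and R.~R. Smith.
\newblock The relative weak asymptotic homomorphism property for inclusions of finite von Neumann algebras.
\newblock arXiv:1005.3049, 2010.

\bibitem{FSW}
J.~Fang, R.~R. Smith, and S.~White.
\newblock Groupoid normalisers of tensor products: infinite von Neumann algebras.
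\newblock {\em J. Operator Theory}, 69(2):545--570, 2013. arXiv:1004.0851.

\bibitem{FSWW}
J.~Fang, R.~R. Smith, S.~A. White, and A.~D. Wiggins.
\newblock Groupoid normalizers of tensor products.
\newblock {\em J. Funct. Anal.}, 258(1):20--49, 2010. arXiv:0810.0252.

\bibitem{HMS}
X.~Hu, M.~Ma, and R.~Shi.
\newblock Intermediate subfactor lattices for permutation crossed products.
\newblock Preprint, arXiv:2612.15194, 2026.

\bibitem{ILP}
M.~Izumi, R.~Longo, and S.~Popa.
\newblock A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras.
\newblock {\em J. Funct. Anal.}, 155(1):25--63, 1998. arXiv:funct-an/9604004.

\bibitem{Jones}
V.~F.~R. Jones.
\newblock Index for subfactors.
\newblock {\em Invent. Math.}, 72(1):1--25, 1983.

\bibitem{JS}
V.~Jones and V.~S. Sunder.
\newblock {\em Introduction to subfactors}, volume 234 of {\em London Mathematical Society Lecture Note Series}.
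\newblock Cambridge University Press, Cambridge, 1997.

\bibitem{MvN}
F.~J. Murray and J.~von Neumann.
\newblock On rings of operators. IV.
\newblock {\em Ann. of Math. (2)}, 44:716--808, 1943.

\bibitem{NT}
M.~Nakamura and Z.~Takeda.
\newblock A Galois theory for finite factors.
\newblock {\em Proc. Japan Acad.}, 36:258--260, 1960.

\bibitem{PP}
M.~Pimsner and S.~Popa.
\newblock Entropy and index for subfactors.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 19(1):57--106, 1986.

\bibitem{Popa}
S.~Popa.
\newblock On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants.
\newblock {\em Ann. of Math. (2)}, 163(3):809--899, 2006.

\bibitem{PSV}
S.~Popa, D.~Shlyakhtenko, and S.~Vaes.
\newblock Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions.
\newblock {\em Int. Math. Res. Not.}, 2018(8):2241--2331, 2018. arXiv:1511.07329.

\bibitem{SS}
A.~M. Sinclair and R.~R. Smith.
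\newblock {\em Finite von Neumann algebras and masas}, volume 351 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, Cambridge, 2008.

\bibitem{SWW}
R.~R. Smith, S.~A. White, and A.~D. Wiggins.
\newblock Normalizers of irreducible subfactors.
\newblock {\em J. Math. Anal. Appl.}, 352(2):684--695, 2009.
\newblock Theorem numbers and descriptions of proofs refer to arXiv:0705.0183, May 2007.

\bibitem{Takesaki}
M.~Takesaki.
\newblock {\em Theory of operator algebras I}.
\newblock Springer-Verlag, New York, 1979.

\end{thebibliography}
\end{document}
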